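\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\ns}{\mathbin{\#}}
\newcommand{\I}{\mathcal I}
\newcommand{\T}{\mathcal T}

\title{Generating sets and longest chains in lattices\\ with no infinite independent set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a closure operator with no infinite independent set has a
generating set whose generating subsets are described by finitely many ideals
of sets. It follows that every such closure has a cardinal representation.
This answers a question raised by Galvin, Milner and Pouzet in 1991. We also
solve a problem of Chakir and Pouzet, who asked whether the lattice of ideals
of a well-quasi-ordered join-semilattice contains a chain as long as its
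height. It need not: the height can be an arbitrarily large countable ordinal
while all chains are shorter than $\omega+\omega$. The answer is positive for
modular lattices of any cardinality, which extends the theorem of de Jongh and
Parikh. A modular algebraic lattice which is merely well-founded may have no
longest chain.
\end{abstract}

\section{Introduction and synopsis of results}

The structure theory of posets without infinite antichains starts from the
following finiteness theorem.

\begin{theorem}[\cite{ET}, see \cite{Fr}]\label{et}
If a poset has no infinite antichain, each of its initial segments is a finite
union of ideals.
\end{theorem}

Antichains make sense for any closure operator $\varphi$ on a set $E$. A subset
$X$ of $E$ is \emph{independent} if $x\notin\varphi(X\setminus\{x\})$ for all
$x\in X$, and it is \emph{generating} if $\varphi(X)=E$. When $\varphi(X)$ is
the initial segment generated by $X$ in a poset, the independent sets are the
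antichains. When $\varphi(X)$ is the ideal generated by $X$ in a
join-semilattice $P$, an infinite independent set exists exactly when $P$
contains a copy of $[\omega]^{<\omega}$. This is one of the obstructions in the
characterization of well-founded algebraic lattices by Chakir and Pouzet
\cite{CP}.

Goubault-Larrecq extended Theorem \ref{et} to topological closures: if there is
no infinite independent set, every closed set is a finite union of irreducible
ones (see \cite{GP}). For general closures this fails, even with joins in place
of unions. Take the convex hull on the chain $\omega$, whose finitely generated
closed sets form the semilattice $\underline\Omega(\omega^*)$ of \cite{CP}. No
three points are independent, yet the only join-irreducible closed sets are the
singletons. What remains finite here is the number of conditions needed for
generation: a set generates if and only if it contains $0$ and is infinite. Our
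main result says that this is the general situation.

A \emph{set ideal} on $A$ is a family of subsets of $A$ which is closed under
subsets and finite unions, contains $\emptyset$, and does not contain $A$. A
\emph{decomposition} of a generating set $S$ consists of a finite partition
$S=A_1\cup\dots\cup A_k$ and a set ideal $\I_i$ on each $A_i$, such that for
every $X\subseteq S$,
\[
 X\text{ is generating}\iff X\cap A_i\notin\I_i\text{ for all }i=1,\dots,k .
\]

\begin{theorem}\label{dec}
For a closure $\varphi$ on a set $E$, the following are equivalent:
\begin{enumerate}
\item[(i)] there is no infinite independent set;
\item[(ii)] for every $D\subseteq E$, the closure induced on $D$ has a
generating set which admits a decomposition.
\end{enumerate}
\end{theorem}

The closure need not be algebraic, and $E$ may have any cardinality.

Galvin, Milner and Pouzet \cite{GMP} studied generating sets through
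\emph{cardinal representations}. These are the families $\mathcal A$ of subsets
of $E$ such that a set $X\subseteq\bigcup\mathcal A$ is generating if and only
if $|X\cap A|=|A|$ for every $A\in\mathcal A$. They showed that some closures
have no such representation, and that one exists if the closure is topological
or if the sizes of its independent sets have a finite bound. They asked whether
the absence of an infinite independent set suffices, and proved that it does
when $E$ is countable. To our knowledge the question has remained open. Theorem
\ref{dec} answers it.

\begin{theorem}\label{card}
Every closure with no infinite independent set has a cardinal representation.
\end{theorem}

We turn to chains. Let $L$ be a well-founded algebraic lattice, $K(L)$ its
join-semilattice of compact elements and $h(L)$ its height. No chain of $L$ has
order type greater than $h(L)$. The theorem of de Jongh and Parikh \cite{JP}
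amounts to the statement that this bound is attained when $L$ is the lattice of
initial segments of a well-quasi-ordered set (wqo). Chakir and Pouzet
\cite[Problem 1.7]{CP} asked whether it is attained in the lattice $J(P)$ of
ideals of every wqo join-semilattice $P$. By a theorem of Wolk \cite{Wo}, it is
if $J(P)$ is itself wqo. In general it is not, and for countable $P$ the gap
can be arbitrarily large.

\begin{theorem}\label{neg}
For every countable ordinal $\gamma$ there is a countable wqo join-semilattice
$P$ with a least element such that $h(J(P))=\omega+\gamma+1$, while every chain
of $J(P)$ has order type less than $\omega+\omega$. The principal ideals of $P$
are finite, and $P$ has no independent set of size three.
\end{theorem}

Modularity restores the positive answer.

\begin{theorem}\label{mod}
Let $L$ be a well-founded modular algebraic lattice. If $K(L)$ is wqo, or if
$K(L)$ is countable, then $L$ contains a chain of order type $h(L)$.
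\end{theorem}

This contains the theorem of de Jongh and Parikh, and the proof does not use
it. For countable heights the argument is a known one. Zaguia treated
distributive lattices of countable height, and K\v r\'\i\v z gave a more
general statement (see \cite[Section 3]{GL}); for Noetherian modules see
\cite{Gu,Br}. The new case is that of uncountable height. There the conclusion
was known to fail for well-founded distributive lattices which are not
algebraic \cite[Section 3]{GL}. Our last result shows that for modular lattices
algebraicity is not enough either, so that Theorem \ref{mod} needs some
hypothesis on $K(L)$.

\begin{theorem}\label{sharp}
There is a well-founded modular algebraic lattice whose chains have as order
types exactly the countable ordinals. Thus it has uncountable height and no
longest chain.
\end{theorem}

This lattice consists of subspaces of a vector space, but we do not obtain it
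as a full lattice of submodules. We leave the following open.

\begin{problem}
Does every Artinian module have a longest chain of submodules?
\end{problem}

\section{Definitions and basic results}

We work in ZFC. A \emph{closure} on $E$ is an extensive, monotone and
idempotent map $\varphi$ of the power set of $E$ into itself. The closure
\emph{induced} on $D\subseteq E$ is $X\mapsto\varphi(X)\cap D$. Its independent
sets are the independent subsets of $D$. Idempotence will be used in the
following form.

\begin{fact}\label{out}
If $T$ is generating and $X$ is not, then $T\setminus\varphi(X)\neq\emptyset$.
\end{fact}

An \emph{ideal} of a poset is a non-empty up-directed initial segment. An ideal
contained in a finite union of initial segments is contained in one of them. If
$L$ is an algebraic lattice, $x\mapsto\{c\in K(L):c\le x\}$ is an isomorphism
of $L$ onto $J(K(L))$. A poset is \emph{wqo} if every sequence
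$(x_n)_{n<\omega}$ in it has terms $x_m\le x_n$ with $m<n$.

\begin{theorem}\label{wqo}
Let $Q$ be wqo.
\begin{enumerate}
\item[(a)] The initial segments of $Q$ are well-founded under inclusion
(Higman \cite{Hi}).
\item[(b)] If $\kappa$ is an infinite regular cardinal, every $\kappa$-sequence
in $Q$ has a non-decreasing subsequence of length $\kappa$ (by the relation
$\kappa\to(\kappa,\omega)^2$ of Dushnik and Miller \cite{DM}).
\end{enumerate}
\end{theorem}

Let $L$ be a well-founded lattice with $0$ and $1$. For $a\le b$ define the
\emph{length} of the interval $[a,b]$ by recursion on $b$:
\[
 \ell(a,b):=\sup\{\ell(a,x)+1: a\le x<b\}.
\]
The \emph{height} of $L$ is $h(L):=\ell(0,1)+1$. The map $x\mapsto\ell(a,x)$ is
the least strictly increasing map from $[a,b]$ into the ordinals, and it takes
every value up to $\ell(a,b)$. Chains of $[a,b]$ have order type at most
$\ell(a,b)+1$, and subintervals have length at most $\ell(a,b)$.

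We write $\alpha\ns\beta$ for the natural sum of ordinals. It is strictly
increasing in each argument. By the Cantor normal form, an ordinal $\lambda>1$
satisfies one of two alternatives. Either
$\lambda=\alpha+\beta=\alpha\ns\beta$ for some $\alpha,\beta<\lambda$, or
$\lambda$ is a limit ordinal and $\alpha\ns\beta<\lambda$ for all
$\alpha,\beta<\lambda$.

\section{Prime sets and proofs of Theorems \ref{dec} and \ref{card}}

In the three lemmas below, $\varphi$ is a closure on $E$ with no infinite
independent set. The first cuts a generating set into finitely many pieces
which cannot be split further. The second separates the finite pieces from the
infinite ones. The third removes the interaction between the pieces. As in
\cite[Lemma 3.1]{CP}, independent sets are built by choosing each point outside
a closed set which contains the earlier points and all candidates for the later
ones.

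A \emph{frame} is a pair $(F,S)$ where $S$ is generating and $F$ is a finite
subset of $S$. The frame $(F',S')$ \emph{refines} $(F,S)$ if $F\subseteq F'$
and $S'\subseteq S$. A set $A\subseteq E$ is \emph{prime} for $(F,S)$ if the
following holds:
\begin{quote}
whenever $T$ is generating, $F\subseteq T\subseteq S$, and $U,V$ are disjoint
subsets of $A\setminus F$, at least one of $T\setminus U$ and $T\setminus V$ is
generating.
\end{quote}
Subsets of $F$ are prime, and so are subsets of prime sets. A set which is
prime for a frame is prime for all its refinements.

\begin{lemma}\label{primes}
There is a frame for which $E$ is a finite union of prime sets.
\end{lemma}

\begin{proof}
Call $W$ \emph{wild} for a frame $p$ if there is no refinement of $p$ for which
$W$ is a finite union of prime sets. Wildness passes to refinements. Moreover:
\begin{itemize}
\item[$(*)$] if $W$ is wild for $p=(F,S)$ and $W\subseteq F\cup U\cup V$, then
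one of $U,V$ is wild for some refinement of $p$.
\end{itemize}
Indeed, if $U$ is not wild for $p$, it is a finite union of prime sets for some
refinement $q$ of $p$, and then $V$ is wild for $q$.

Suppose that the lemma fails. Then $W_0:=E$ is wild for
$(F_0,S_0):=(\emptyset,E)$. Assume that $W_n$ is wild for $(F_n,S_n)$. As $W_n$
is not prime, there are a generating set $T$ with $F_n\subseteq T\subseteq S_n$
and disjoint sets $U,V\subseteq W_n\setminus F_n$ such that neither
$T\setminus U$ nor $T\setminus V$ is generating. Enlarging $V$, we may assume
$U\cup V=W_n\setminus F_n$. By Fact \ref{out}, choose
\[
 u\in T\setminus\varphi(T\setminus U),\qquad
 v\in T\setminus\varphi(T\setminus V).
\]
Then $u\in U$ and $v\in V$. By $(*)$, one of $U,V$ is wild for a refinement
$(F_{n+1},S_{n+1})$ of $(F_n\cup\{u,v\},T)$. By symmetry, assume that $V$ is.
Put
\[
 W_{n+1}:=V,\qquad x_n:=u,\qquad Y_n:=T\setminus U .
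\]
Thus $x_n\in W_n\cap S_n\cap F_{n+1}$ and $x_n\notin\varphi(Y_n)$. If $m<n$
then $x_m\in F_n\subseteq Y_n$. If $m>n$ then
$x_m\in W_{n+1}\cap S_{n+1}\subseteq Y_n$. So the $x_n$ are distinct and form
an independent set, a contradiction.
\end{proof}

\begin{lemma}\label{normal}
There are a frame $(F,S)$ and a partition $S\setminus F=A_1\cup\dots\cup A_k$
into sets which are prime for it, such that:
\begin{enumerate}
\item[(a)] every generating subset of $S$ contains $F$;
\item[(b)] every generating subset of $S$ has infinite intersection with each
$A_i$;
\item[(c)] if $F\subseteq X\subseteq S$ and $X$ is not generating, then
$X\cup G$ is not generating for any finite $G\subseteq S$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{primes} there are frames $(F,S)$ with a partition of
$S\setminus F$ into finitely many prime sets $A_1,\dots,A_k$. Choose these data
with $k\ge0$ least and, subject to that, with $|F|$ least. If $T$ is generating
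and $F\subseteq T\subseteq S$, then replacing $S$ by $T$ and each $A_i$ by
$A_i\cap T$ gives another such choice.

(a) Let $x\in F$. Suppose that $T\setminus\{x\}$ is generating for every
generating $T$ with $F\subseteq T\subseteq S$. Then
$(F\setminus\{x\},S\setminus\{x\})$ is a frame, and each $A_i$ is prime for it.
To see this, let $T'$ be a generating set between $F\setminus\{x\}$ and
$S\setminus\{x\}$, and let $U,V\subseteq A_i$ be disjoint. One of
$(T'\cup\{x\})\setminus U$ and $(T'\cup\{x\})\setminus V$ is generating. It
contains $F$, so it stays generating when $x$ is removed. This contradicts the
minimality of $|F|$.

We may therefore shrink $S$ so that $S\setminus\{x\}$ is not generating. This
property survives further shrinking, so we can arrange it for all $x\in F$ in
turn. That gives (a).

(b) Suppose that $T\subseteq S$ is generating and $T\cap A_i$ is finite. By
(a), $(F\cup(T\cap A_i),T)$ is a frame refining $(F,S)$. Together with the sets
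$A_j\cap T$, $j\neq i$, it contradicts the minimality of $k$.

(c) It suffices to treat $G=\{g\}$ with $g\in A_i\setminus X$. Suppose that
$T:=X\cup\{g\}$ is generating, and apply the primeness of $A_i$ to $U:=\{g\}$
and $V:=A_i\setminus\{g\}$. By (b), $T\setminus V$ is not generating. Hence
$T\setminus U=X$ is generating, a contradiction.
\end{proof}

\begin{lemma}\label{rect}
With the notation of Lemma \ref{normal}, there is a generating set
$T\subseteq S$ with the following property: if $F\subseteq X\subseteq T$ and
$X\cup(T\setminus A_i)$ is generating for every $i$, then $X$ is generating.
\end{lemma}

\begin{proof}
Suppose not. We define generating sets $S=T_0\supseteq T_1\supseteq\cdots$ and
points $x_n\in T_n$. Given $T_n$, choose a non-generating set $X_n$ with
$F\subseteq X_n\subseteq T_n$ such that all the sets
$X_n\cup(T_n\setminus A_i)$ are generating. By Lemma \ref{normal}(c) and Fact
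\ref{out}, there is
\[
 x_n\in T_n\setminus\varphi(X_n\cup\{x_0,\dots,x_{n-1}\}).
\]
As $x_n\notin F$, it lies in some $A_{i(n)}$. Put
$T_{n+1}:=X_n\cup(T_n\setminus A_{i(n)})$.

If $m>n$ and $i(m)=i(n)$, then $x_m\in T_{n+1}\cap A_{i(n)}\subseteq X_n$.
Hence, on an infinite set of indices where $i(n)$ is constant, the $x_n$ are
distinct and form an independent set. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{dec}}

(i)$\Rightarrow$(ii). Property (i) passes to induced closures, so we may assume
$D=E$. Take $F$, the $A_i$ and $T$ from Lemmas \ref{normal} and \ref{rect}. Put
$B_i:=A_i\cap T$ and
\[
 \I_i:=\{Y\subseteq B_i: Y\cup(T\setminus B_i)\text{ is not generating}\}.
\]
This family is closed under subsets and does not contain $B_i$. It contains
$\emptyset$ by Lemma \ref{normal}(b). For closure under unions it is enough to
consider disjoint $U,V\in\I_i$. If $T':=U\cup V\cup(T\setminus B_i)$ were
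generating, then $T'\setminus U$ or $T'\setminus V$ would be, since $A_i$ is
prime. This would mean $V\notin\I_i$ or $U\notin\I_i$. So $\I_i$ is a set
ideal.

By Lemmas \ref{normal}(a) and \ref{rect}, a set $X\subseteq T$ is generating if
and only if $F\subseteq X$ and $X\cap B_i\notin\I_i$ for all $i$. Thus the sets
$B_i$, together with the singletons of $F$ each carrying the set ideal
$\{\emptyset\}$, give a decomposition of $T$.

(ii)$\Rightarrow$(i). Let $D$ be infinite and independent. The only generating
set of the induced closure is $D$ itself. In a decomposition of $D$, some $A_i$
contains two distinct points $x,y$. As $D\setminus\{x\}$ and $D\setminus\{y\}$
are not generating, both $A_i\setminus\{x\}$ and $A_i\setminus\{y\}$ belong to
$\I_i$. So does their union $A_i$, a contradiction.\qed

\subsection{Proof of Theorem \ref{card}}

By Theorem \ref{dec}, some generating set has a decomposition
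$(A_i,\I_i)_{1\le i\le k}$. For each $i$ choose $C_i\subseteq A_i$ with
$C_i\notin\I_i$, of least possible cardinality. Put
\[
 \mathcal A:=\{C_i\setminus Y: 1\le i\le k,\ Y\in\I_i\}.
\]
Then $\bigcup\mathcal A=C_1\cup\dots\cup C_k$. Let $X$ be a subset of this
union, so that $X\cap A_i=X\cap C_i$ for each $i$.

Suppose that $X$ is generating, and let $A=C_i\setminus Y\in\mathcal A$. Since
$X\cap C_i\notin\I_i$ and $Y\in\I_i$, we have $X\cap A\notin\I_i$. Hence
$|X\cap A|\ge|C_i|\ge|A|$, and so $|X\cap A|=|A|$.

Suppose that $X$ is not generating. Then $Y:=X\cap C_i\in\I_i$ for some $i$.
The set $A:=C_i\setminus Y$ belongs to $\mathcal A$, is non-empty and misses
$X$. So $|X\cap A|\ne|A|$.\qed

\section{Well-founded trees and proof of Theorem \ref{neg}}

The construction is modelled on Rado's example \cite{Ra} of a wqo with
infinitely many pairwise incomparable ideals. We replace that antichain by a
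tree.

Identify $n$ with $\{0,\dots,n-1\}$. For $s,t\subseteq\omega$, write
$s\sqsubseteq t$ if $s$ is an initial segment of $t$. A \emph{well-founded
tree} is a non-empty family $\T$ of finite subsets of $\omega$, closed under
initial segments, with no infinite $\sqsubseteq$-chain. The rank of $s\in\T$ is
\[
 r(s):=\sup\{r(t)+1: t\in\T,\ s\sqsubseteq t,\ s\ne t\}.
\]
Every countable ordinal $\gamma$ is the rank of $\emptyset$ in some
well-founded tree $\T_\gamma$. Take $\T_0:=\{\emptyset\}$. For $\gamma>0$, list
the smaller ordinals as $(\gamma_n)_{n<\omega}$, with repetitions allowed, and
let $\T_\gamma$ consist of $\emptyset$ and the sets
$\{n\}\cup\{n+1+j:j\in s\}$ with $s\in\T_{\gamma_n}$.

\begin{fact}\label{conv}
Every sequence in a well-founded tree $\T$ has a subsequence $(s_i)$ which
converges to some $t\in\T$: for each $n$, $s_i\cap n=t\cap n$ for all large $i$.
\end{fact}

Indeed, a subsequence converges to some $t\subseteq\omega$ by compactness of
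$2^\omega$. All the sets $t\cap n$ lie in $\T$, so $t$ is finite and lies in
$\T$.

Fix $\T:=\T_\gamma$. Let $P:=\{(n,s): n<\omega,\ s\in\T,\ s\subseteq n\}$, and
put
\[
 (n,s)\le(m,t)\iff n\le m\ \text{ and }\ t\cap n\sqsubseteq s .
\]
This relation is reflexive and antisymmetric. It is transitive because
$u\cap m\sqsubseteq t$ implies $u\cap n\sqsubseteq t\cap n$ for $n\le m$. Its
least element is $(0,\emptyset)$, and its principal ideals are finite.

\begin{lemma}\label{P}
$P$ is a wqo join-semilattice with no independent set of size three.
\end{lemma}

\begin{proof}
Let $(n,s),(m,t)\in P$ with $n\le m$. Let $u$ be the longest initial segment of
$t$ such that $u\cap n\sqsubseteq s$. Then $(m,u)$ is an upper bound of both
elements. If $(k,w)$ is another one, then $k\ge m$, $w\cap m\sqsubseteq t$ and
$w\cap n\sqsubseteq s$. Hence $w\cap m\sqsubseteq u$, that is,
$(m,u)\le(k,w)$. So $(m,u)$ is the join.

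Among three elements $x,y,z$, let $z=(m,t)$ have the largest first coordinate.
Both $x\vee z$ and $y\vee z$ have the form $(m,u)$ with $u\sqsubseteq t$, so
they are comparable. Thus $x\le y\vee z$ or $y\le x\vee z$.

Finally let $(n_i,s_i)_{i<\omega}$ be a sequence in $P$. By Fact \ref{conv} we
may assume that $(n_i)$ is non-decreasing and that $(s_i)$ converges to
$t\in\T$. As $t$ is finite, $t\sqsubseteq s_i$ for some $i$. For large $j>i$ we
have $s_j\cap n_i=t\cap n_i\sqsubseteq s_i$, so $(n_i,s_i)\le(n_j,s_j)$.
\end{proof}

\begin{lemma}\label{ideals}
The infinite ideals of $P$ are the sets
$I_t:=\{(n,s)\in P:t\cap n\sqsubseteq s\}$ with $t\in\T$. Moreover,
$I_t\subseteq I_u$ if and only if $u\sqsubseteq t$.
\end{lemma}

\begin{proof}
The set $I_t$ is the initial segment generated by the chain
$\{(n,t\cap n):n<\omega\}$, so it is an infinite ideal. It is contained in
$I_u$ if and only if $u\cap n\sqsubseteq t\cap n$ for all $n$, that is, if and
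only if $u\sqsubseteq t$.

An infinite ideal $I$ is countable, so it has an increasing cofinal sequence
$(n_i,s_i)$, and $n_i\to\infty$. We may assume that $(s_i)$ converges to
$t\in\T$. Then $(n,s)\in I$ if and only if $s_i\cap n\sqsubseteq s$ for all
large $i$. Hence $I=I_t$.
\end{proof}

\subsection{Proof of Theorem \ref{neg}}

In a chain of $J(P)$ the finite ideals come first, and they form a chain of
type at most $\omega$. By Lemma \ref{ideals}, the infinite ones correspond to a
chain of $\T$, so there are finitely many of them. Hence the whole chain has
type less than $\omega+\omega$.

The finite ideals $I$ contained in a given $I_t$ have finite and unbounded
lengths $\ell(0,I)$. By Lemma \ref{ideals} and induction on $r(t)$, it follows
that $\ell(0,I_t)=\omega+r(t)$. Since $P=I_\emptyset$, we get
$h(J(P))=\omega+\gamma+1$. Lemma \ref{P} gives the remaining assertions.\qed

\section{Modular lattices and proofs of Theorems \ref{mod} and \ref{sharp}}

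The first lemma is the lattice form of the inequalities for the ordinal length
of modules \cite{Gu,Br}. The second is a standard rank argument.

\begin{lemma}\label{len}
In a well-founded modular lattice, if $a\le m\le b$ and $a\le x,y$, then
\begin{gather}
 \ell(a,m)+\ell(m,b)\le\ell(a,b)\le\ell(a,m)\ns\ell(m,b),\label{e1}\\
 \ell(a,x\vee y)\le\ell(a,x)\ns\ell(a,y).\label{e2}
\end{gather}
\end{lemma}

\begin{proof}
The first inequality follows by induction on $b$. By modularity, the map
$z\mapsto\ell(a,z\wedge m)\ns\ell(m,z\vee m)$ is strictly increasing on
$[a,b]$, which gives the second. For \eqref{e2}, apply \eqref{e1} to
$a\le x\le x\vee y$, and note that $[x,x\vee y]$ is isomorphic to the
subinterval $[x\wedge y,y]$ of $[a,y]$.
\end{proof}

\begin{lemma}\label{count}
If $L$ is a well-founded algebraic lattice and $K(L)$ is countable, then $h(L)$
is countable.
\end{lemma}

\begin{proof}
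Say that a finite sequence $(c_1,\dots,c_n)$ in $K(L)$ \emph{avoids} $x\in L$
if $c_i\not\le c_{i+1}\vee\dots\vee c_n\vee x$ for all $i$. The sequences
avoiding $0$ form a countable tree. It has no infinite branch, for by
compactness the elements $\bigvee_{j\ge i}c_j$ would be strictly decreasing. So
its nodes have countable ranks. If $s$ avoids $x$ and $y<x$, choose a compact
$c\le x$ with $c\not\le y$; then $s$ followed by $c$ avoids $y$. By induction
on $x$, a sequence avoiding $x$ has rank at least $\ell(0,x)$. Apply this to
the empty sequence and $x=1$.
\end{proof}

\begin{lemma}\label{cof}
Let $L$ be as in Theorem \ref{mod} and let $a<b$. Suppose that
$\lambda:=\ell(a,b)$ is a limit ordinal closed under natural sums, and let
$\kappa$ be its cofinality. Then there is a non-decreasing sequence
$(b_i)_{i<\kappa}$ in $[a,b)$ such that the ordinals $\ell(a,b_i)$ are cofinal
in $\lambda$.
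\end{lemma}

\begin{proof}
The set $[a,b)$ consists of the $x\in[a,b]$ with $\ell(a,x)<\lambda$. By
\eqref{e2} it is closed under finite joins. Choose $a_i\in[a,b)$, $i<\kappa$,
such that the ordinals $\ell(a,a_i)$ are increasing and cofinal in $\lambda$.
If $\kappa=\omega$, take $b_i:=a_0\vee\dots\vee a_i$.

Suppose $\kappa>\omega$. By Lemma \ref{count}, $K(L)$ is uncountable, so by
hypothesis it is wqo. Choose compact elements $c_i\le b$ with
$c_i\not\le a_i$. By Theorem \ref{wqo}(b), we may pass to a subsequence and
assume that $(c_i)$ is non-decreasing. Put
\[
 X_i:=\{x\in[a,b]: c_i\not\le x\},\qquad b_i:=\bigvee X_i .
\]
The sets $X_i$ increase with $i$, and $a_i\in X_i$. It remains to show that
$b_i<b$.

By Theorem \ref{et}, $\{c\in K(L):c_i\not\le c\}$ is a finite union of ideals.
They correspond to a finite set $Y$ of elements of $L$, none of them above
$c_i$. Every $x\in L$ which is not above $c_i$ lies below a member of $Y$.
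Hence $b_i$ is the join of the elements $y\wedge b$ with $y\in Y$ and
$y\ge a$. These are finitely many members of $[a,b)$, so $b_i<b$.
\end{proof}

\subsection{Proof of Theorem \ref{mod}}

We show by induction on $\lambda$ that every interval $[a,b]$ of length
$\lambda$ contains a chain of type $\lambda+1$. This is clear for
$\lambda\le1$.

\emph{Case 1: $\lambda=\alpha+\beta=\alpha\ns\beta$ with
$\alpha,\beta<\lambda$.} Choose $m\in[a,b]$ with $\ell(a,m)=\alpha$. The two
inequalities in \eqref{e1} give $\ell(m,b)=\beta$. By induction there are a
chain of type $\alpha$ in $[a,m)$ and a chain of type $\beta+1$ in $[m,b]$.
Their union has type $\lambda+1$.

\emph{Case 2: $\lambda$ is a limit ordinal closed under natural sums.} Take
$(b_i)_{i<\kappa}$ from Lemma \ref{cof}. For all $i<\kappa$ and $\beta<\lambda$
there is $j>i$ with $\ell(b_i,b_j)\ge\beta$. Otherwise \eqref{e1} would bound
all the $\ell(a,b_j)$ by $\ell(a,b_i)\ns\beta<\lambda$.

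Let $(\lambda_\xi)_{\xi<\kappa}$ be cofinal in $\lambda$. As $\kappa$ is
regular, we can choose by recursion indices $i_\xi<j_\xi<\kappa$ such that
$j_\eta<i_\xi$ for $\eta<\xi$ and
$\ell(b_{i_\xi},b_{j_\xi})\ge\lambda_\xi$. These lengths are less than
$\lambda$. By induction, $[b_{i_\xi},b_{j_\xi}]$ contains a chain of type at
least $\lambda_\xi$. The union of these chains is a chain in $[a,b)$ of type at
least $\lambda$. Adding $b$ gives the required chain.\qed

\subsection{Proof of Theorem \ref{sharp}}

We place $\aleph_1$ countable wqos in general position inside one sequence of
finite-dimensional spaces.

For $\omega\le\alpha<\omega_1$, fix a bijection $e_\alpha:\alpha\to\omega$ with
$e_\alpha(0)=0$. Let $Q_\alpha$ be the set of triples $(\alpha,n,\xi)$ with
$\xi<\alpha$ and $e_\alpha(\xi)\le n<\omega$. Order $Q:=\bigcup_\alpha Q_\alpha$
by
\[
 (\alpha,n,\xi)<(\alpha',n',\xi')\iff \alpha=\alpha',\ n<n',\ \xi\le\xi' .
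\]
We call the $Q_\alpha$ \emph{components}, and $n$ the \emph{level} of
$(\alpha,n,\xi)$. Each component has $n+1$ elements of level $n$. It is wqo,
since a sequence of distinct elements has a subsequence on which $n$ increases
and $\xi$ does not decrease. An element of $Q_\alpha$ of level $n$ lies above
$(\alpha,m,0)$ for every $m<n$. If $r<q$, some chain from $r$ to $q$ passes
through all intermediate levels.

Put $d_0:=1$, $d_n:=3(n+1)d_{n-1}$ and $V_n:=\mathbb R^{d_n}$. Choose distinct
reals $t_q$, $q\in Q$. For $q$ of level $n$ put
$v_q:=(1,t_q,\dots,t_q^{d_n-1})\in V_n$. By the Vandermonde determinant, any
$d_n$ distinct elements of level $n$ give a basis of $V_n$.

Let $n\ge1$. Call $v\in V_n$ \emph{short} if it is a linear combination of at
most $d_n/3$ of the $v_q$. Such an expression is unique, and we write
$\operatorname{supp}v$ for the set of $q$ with non-zero coefficient. If $v$ is
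short, let $\partial v$ be the span of the $v_r$ such that $r$ has level $n-1$
and lies below a member of $\operatorname{supp}v$. Otherwise let
$\partial v:=V_{n-1}$.

\medskip\noindent\textbf{Claim 1.}
$\partial(v+w)\subseteq\partial v+\partial w$.

\smallskip\noindent\emph{Proof of Claim 1.} We may assume that $v$ and $w$ are
short. If $v+w$ is short, the three supports together have at most $d_n$
elements. By linear independence,
$\operatorname{supp}(v+w)\subseteq\operatorname{supp}v\cup\operatorname{supp}w$,
and the claim follows. If $v+w$ is not short, then
$\operatorname{supp}v\cup\operatorname{supp}w$ has more than $(n+1)d_{n-1}$
elements. So it meets more than $d_{n-1}$ components, and
$\partial v+\partial w=V_{n-1}$.

\medskip
Let $L$ be the set of sequences $x=(x_n)_{n<\omega}$ of subspaces
$x_n\subseteq V_n$ such that $\partial v\subseteq x_{n-1}$ whenever $n\ge1$ and
$v\in x_n$. This set is closed under arbitrary coordinatewise intersections. By
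Claim 1 it is also closed under arbitrary coordinatewise sums, and in
particular under directed unions. Hence $L$ is a modular algebraic lattice.

\medskip\noindent\textbf{Claim 2.} $L$ is well-founded.

\smallskip\noindent\emph{Proof of Claim 2.} Suppose $x^0>x^1>\cdots$. Dropping
the first term, we may assume $x^0_m\ne V_m$ for some $m$. For $x\in L$ and
$n\ge1$, the equality $x_n=V_n$ implies $x_{n-1}=V_{n-1}$. Hence all vectors in
$x^0_n$ with $n>m$ are short. For $x\le x^0$, let $S(x)$ be the union of the
supports of the vectors in the spaces $x_n$, $n>m$. Descending one level at a
time, we obtain:
\begin{equation}\label{e3}
 \text{if }q\in S(x),\ r<q\text{ and }r\text{ has level }j,\text{ then }
 v_r\in x_j .
\end{equation}
Each component $Q_\alpha$ which meets $S(x^0)$ thus contributes the vector
$v_{(\alpha,m,0)}$ to $x^0_m$. So there are fewer than $d_m$ such components,
and $S(x^0)$ is wqo.

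By \eqref{e3}, the sets $S(x^k)$ are initial segments of $S(x^0)$. They
decrease with $k$, so by Theorem \ref{wqo}(a) they are equal to a fixed set $S$
for all large $k$. This set has finitely many maximal elements. Let $N\ge m$
bound their levels. For $n>N$ and $k$ as above, \eqref{e3} shows that $x^k_n$
is the span of the $v_q$ with $q\in S$ of level $n$. So $x^k_n$ does not depend
on $k$. The integers $\sum_{n\le N}\dim x^k_n$ are then eventually strictly
decreasing, which is impossible.

\medskip
The map $x\mapsto\sum_n 2^{-n}d_n^{-1}\dim x_n$ is strictly increasing from $L$
into $\mathbb R$. By Claim 2, each chain of $L$ is isomorphic to a well-ordered
set of reals, and so is countable.

Conversely, let $\omega\le\alpha<\omega_1$. For $\beta<\alpha$, let
$y^\beta_n$ be the span of the vectors $v_{(\alpha,n,\xi)}$ with $\xi<\beta$.
For $n\ge1$ we have $n+1\le d_n/3$, so the vectors of $y^\beta_n$ are short,
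and $y^\beta\in L$. On each level the vectors $v_q$ with $q\in Q_\alpha$ are
linearly independent. Hence $(y^\beta)_{\beta<\alpha}$ is strictly increasing,
and $L$ has a chain of type $\alpha$.\qed

\end{document}
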